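\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\p}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dseq}{\mathrm{d}}
\newcommand{\grd}{\mathcal{G}_{\dseq}}
\newcommand{\connd}{\mathcal{C}_{\dseq}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of universal diameter bounds]{A short proof of universal diameter bounds for random graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
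Let $\bG$ be uniformly distributed over the connected simple graphs with degrees $(d_1,\ldots,d_n)$, and suppose that exactly $k\ge1$ of these degrees differ from $2$. We give a short, self-contained proof that $\mathbb{E}[\diam(\bG)]=O(n/\sqrt{k})$. This implies the main theorem of Addario-Berry and Crudele, and removes the logarithmic term from their bound. The same proof applies when $\bG$ is not required to be connected. It rebuilds $\bG$ from its kernel one edge at a time, and uses only a moment computation for an urn and one switching.
\end{abstract}

\keywords{Random graphs, degree sequences, diameter, R\'emy's algorithm, switching}
\subjclass[2020]{05C80, 60C05}
\maketitle
\tableofcontents

\section{Introduction}

For a finite graph $G$, let $\diam(G)$ denote the largest distance between two vertices in a common component of $G$. For a sequence $\dseq=(d_1,\ldots,d_n)$ of positive integers, let $\grd$ be the set of simple graphs on $[n]=\{1,\ldots,n\}$ in which each vertex $v$ has degree $d_v$, and let $\connd$ consist of its connected members. The number of entries of $\dseq$ equal to $2$ is $n_2(\dseq)$. The notation $\mathbf{X}\in_u\mathcal{X}$ says that $\mathbf{X}$ is uniform on the finite set $\mathcal{X}$, which is assumed nonempty.

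\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that if $\dseq=(d_1,\ldots,d_n)$ has $k=n-n_2(\dseq)\ge 1$ and $\bG\in_u\connd$, then $\E{\diam(\bG)}\le Cn/\sqrt{k}$.
\end{thm}

The condition $n_2(\dseq)<(1-\eps)n$ says that $k>\eps n$, so we obtain the following.

\begin{cor}\label{cor:eps}
For every $\eps>0$, if $n_2(\dseq)<(1-\eps)n$ and $\bG\in_u\connd$, then $\E{\diam(\bG)}\le C\sqrt{n/\eps}$.
\end{cor}

Under the same hypotheses, Addario-Berry and Crudele \cite[Theorem 1.1]{AC} proved the bound $C(\sqrt{n/\eps}+\log(n)/\eps)$, and predicted that its second term could be dropped. They also showed that random subdivided binary trees attain the order $\sqrt{n/\eps}$. Our argument treats unconstrained graphs at the same time, and so gives the corresponding form of \cite[Theorem 1.3]{AC}.

\begin{thm}\label{thm:disco}
Theorem~\ref{thm:main} and Corollary~\ref{cor:eps} remain true for $\bG\in_u\grd$.
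\end{thm}

\subsection{Large surplus}
The \emph{surplus} of $\dseq$ is $s(\dseq)=1+\frac12\sum_v d_v-n$. The estimate that our proof produces improves as the surplus grows.

\begin{thm}\label{thm:surplus}
There is an absolute constant $C$ such that if $k=n-n_2(\dseq)\ge1$ and $s=\max(s(\dseq),1)$, then for both $\bG\in_u\connd$ and $\bG\in_u\grd$,
\[
\E{\diam(\bG)}\le C\left(n^{2/5}+s^{-1/4}\frac{n}{\sqrt k}\right).
\]
\end{thm}

Since $n^{2/5}\le n/\sqrt k$, this contains Theorems~\ref{thm:main} and~\ref{thm:disco}. It also shows that the expected diameter is $o(\sqrt n)$ when $k/n$ is bounded below and $s\to\infty$, which is the weaker of the two statements proposed in and after \cite[Conjecture 1]{AC}. We have not optimized the exponents.

\subsection{Related work}
Addario-Berry and Donderwinkel \cite{AD} proved sub-Gaussian height bounds for random trees with given degrees. The proof in \cite{AC}, which is the only earlier one we know for general graphs, applies their result to the forest attached to the core. It controls the core paths by a stochastic domination theorem for composition-biased trees, bounds the diameter of the kernel by a multi-stage switching analysis, and then restores the vertices of degree two.

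We take from \cite{AC} the plan of passing to the kernel and studying its breadth-first exploration by switchings. Switchings were brought to random graphs with given degrees by McKay \cite{McKay}, and were applied to kernels by Joos, Perarnau, Rautenbach and Reed \cite{JPRR}. We need, and prove, only an $O(\log^2 m)$ bound on the expected diameter of a kernel with $m$ edges. In particular we do not reprove \cite[Theorem 1.5]{AC}, which gives connectivity and logarithmic diameter with high probability when all degrees are at least three. For more recent results on connectivity, and on diameters in the presence of a giant component, see \cite{ARYuan} and \cite{ARYap}.

All the other steps of \cite{AC}, including the appeal to \cite{AD}, are replaced here by one growth process. It is modelled on R\'emy's algorithm for binary trees \cite{Remy} and Marchal's extension of it \cite{Marchal}, which Goldschmidt, Haas and S\'enizergues \cite{GHS} ran from a kernel. (A different growth procedure for trees with given degrees appears in \cite{ADMM}.) The link between lengths in such processes and P\'olya urns is well known \cite{PRR}, as is the idea of viewing the output as pieces of decreasing size glued along a recursive tree \cite{CH,Sen}. No result from these papers is used in the proofs below.

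\subsection{Notation}
Fix $\dseq$ with $k=n-n_2(\dseq)\ge1$, and let $T=\frac12\sum_v d_v$. All implicit constants are absolute.

Give each $v\in[n]$ the \emph{half-edges} $(v,1),\ldots,(v,d_v)$, and order all half-edges lexicographically. A \emph{configuration} is a perfect matching of some set of half-edges, and matched half-edges are \emph{partners}. We regard a configuration as a multigraph on those vertices that have a matched half-edge. It is simple precisely when it has no cycle of length one or two. The empty configuration has diameter $0$.

Let $\Omega$ be the set of simple configurations that use all the half-edges; when treating $\connd$, we also require members of $\Omega$ to be connected. Every graph in $\grd$ comes from exactly $\prod_v d_v!$ configurations, so from now on we take $\bG\in_u\Omega$. Inside a probability or an expectation, quantities defined for a configuration are evaluated at $\bG$.

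\subsection{Proof outline}
Repeatedly suppressing vertices of degree two and deleting leaves reduces $\bG$ to its kernel $\bK$. In Section~\ref{sec:growth} we reverse this procedure. Once we know which half-edges were removed at each step, all that remains random in the growth is which edges get subdivided. These choices are not uniform, because $\bG$ is simple, but the bias can only favour loops and parallel edges.

A uniform subdivision in a graph with $t$ edges stretches a path by a factor $1+1/t$ on average. Until the vertices with $d_v=2$ are inserted, at the very end, at most every second step is a subdivision; this is the source of the square root. In Section~\ref{sec:branches} we deduce that $\diam(\bG)\le(\diam(\bK)+36)Y$, where $Y$ has conditional mean $O((m+1)^{-1/3}(\sqrt m+n/\sqrt k))$ if $\bK$ has $m$ edges. The factor $(m+1)^{-1/3}$ absorbs any polylogarithmic bound on $\diam(\bK)$. We prove such a bound in Section~\ref{sec:kernel}, and conclude in Section~\ref{sec:combine}.

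\section{Growing a graph from its kernel}\label{sec:growth}

Let $G=G_T$ be a configuration using all the half-edges. Its \emph{reduction} is the sequence $G_T,G_{T-1},\ldots$, where $G_t$ has $t$ edges and is obtained from $G_{t+1}$ by the following rule, which we call \emph{step $t$}.
\begin{enumerate}
\item If there is a vertex of degree two, select the least one. If it carries a loop, \emph{delete} the loop. Otherwise \emph{suppress} the vertex: remove its two half-edges and match their partners to each other.
\item If there is no vertex of degree two but there is a leaf, select the least leaf and \emph{delete} its edge.
\end{enumerate}
The reduction stops at a configuration $K(G)=G_m$, possibly empty, in which all degrees are at least three. This is the \emph{kernel} of $G$. The \emph{record} $R(G)$ lists, for each step $t\in\{m,\ldots,T-1\}$, the two half-edges removed and whether the step was a deletion or a suppression. Let $I$ be the set of suppression steps. The record determines $m$, $I$, and the degrees in every $G_t$.

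Now fix the record $R$ and kernel $K$ of some member of $\Omega$. We rebuild the configurations with this record and kernel, numbering the edges of $G_t$ by $[t]$ as we go. Start from $G_m=K$, with its edges numbered in any fixed way.
\begin{itemize}
\item If $t\notin I$, add the edge named in the record and give it number $t+1$. This edge either forms a \emph{new component} (a loop or an isolated edge), or is a \emph{pendant edge} joining a new leaf to a vertex of $G_t$. In the latter case that vertex has degree at least two in $G_t$, by rule (2).
\item If $t\in I$, make a \emph{choice} $(u_t,\sigma_t)\in[t]\times[2]$, and subdivide edge number $u_t$ by the vertex $x$ named in the record. Precisely, if that edge is $\{a,b\}$ with $a<b$, match $a$ to the $\sigma_t$-th of the two recorded half-edges at $x$, and $b$ to the other. The edge containing $a$ keeps number $u_t$, and the edge containing $b$ gets number $t+1$.
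\end{itemize}
Subdivisions and pendant edges do not change the number of components, so
\begin{equation}\label{eq:components}
\#\{\text{components of }G_T\}-\#\{\text{components of }K\}\quad\text{depends only on }R.
\end{equation}
Write $\bR=R(\bG)$ and $\bK=K(\bG)$.

\begin{lem}\label{lem:bij}
The map $(u_t,\sigma_t)_{t\in I}\mapsto G_T$ is a bijection from $\prod_{t\in I}([t]\times[2])$ to the set of configurations with record $R$ and kernel $K$. Given that $\bR=R$ and $\bK=K$, the choices that produce $\bG$ are uniform among those for which $G_T$ is simple.
\end{lem}

\begin{proof}
Undoing the reduction shows that each configuration with record $R$ and kernel $K$ arises. Conversely, build $G_m,\ldots,G_T$ from arbitrary choices. The vertex that the reduction rule selects in $G_{t+1}$ depends only on the degrees, which are those prescribed by $R$. So if this vertex has degree two, its half-edges are the two just added, and if it is a leaf, its edge is the one just added. In both cases the rule takes $G_{t+1}$ back to $G_t$. Thus $G_T$ has record $R$ and kernel $K$, and it determines every $G_t$ and hence every choice. The second assertion follows because, by \eqref{eq:components}, the choices do not affect whether $G_T$ is connected.
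\end{proof}

The next lemma is all we need to know about the effect of simplicity on the choices.

\begin{lem}\label{lem:safe}
Let $t\in I$, and condition on $\bR=R$, on $\bK=K$ and on the choices at steps less than $t$. If edge number $e$ lies on no cycle of length one or two in $G_t$, then $u_t=e$ with probability at most $1/t$.
\end{lem}

\begin{proof}
Fix $f\in[t]$. Take a sequence of choices that has $u_t=e$ and yields a simple configuration, and change $u_t$ to $f$, keeping all other entries. For an edge of $G_{t+1}$, or one added later, the number of pieces into which it is eventually cut depends only on its number and on $(u_i)_{i>t}$. So the only effect of the change on final lengths is to transfer the pieces of edge $t+1$ from edge $e$ of $G_t$ to edge $f$.

Every cycle of $G_T$ is a subdivision of a cycle of $G_t$ or of a loop added later. Those avoiding $e$ have not become shorter, and those through $e$ already had length at least three in $G_t$. So the new configuration is simple too. The change is injective, so by Lemma~\ref{lem:bij} each of the $t$ values of $u_t$ is at least as likely as $e$.
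\end{proof}

We close the section by bounding the total stretching. Put $A=2(\sqrt m+n/\sqrt k)$.

\begin{lem}\label{lem:stretch}
We have $T\le m+n$, and for all $j\in[T]$,
\[
\prod_{t\in I,\ t\ge j}\left(1+\frac1t\right)\le \frac{A}{\sqrt j}.
\]
\end{lem}

\begin{proof}
Each step of the reduction removes at least one vertex, so $T\le m+n$. Let $M=T-n_2(\dseq)$, so that $k/2\le M\le m+k$. The reduction begins by removing the vertices with $d_v=2$, which alters no other degree, and so $G_M$ has no vertex of degree two. From then on, rule (2) creates at most one such vertex and rule (1) creates none. Hence $I\cap[0,M)$ contains no two consecutive integers.

Suppose that $j\le M$. In the square below, bound the second copy of $1+1/t$ by $1+1/(t-1)$ if $t>j$, and by $2$ if $t=j$. This gives
\[
\prod_{t\in I,\ j\le t<M}\left(1+\frac1t\right)^2\le 2\prod_{t=j}^{M-1}\left(1+\frac1t\right)=\frac{2M}{j}.
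\]
The factors with $M\le t<T$ multiply to $T/M$, so the product in the lemma is at most $T\sqrt{2/(Mj)}$. This also holds for $j>M$, when the product equals $T/j$. Finally,
\[
T\sqrt{2/M}=\sqrt{2M}+(n-k)\sqrt{2/M}\le 2\sqrt m+2\sqrt k+2(n-k)/\sqrt k=A.\qedhere
\]
\end{proof}

\section{A moment bound for branch lengths}\label{sec:branches}

Throughout this section we condition on $\bR=R$ and $\bK=K$, and leave the conditioning out of the notation in the proofs.

Call $j\in[T]$ a \emph{seed} if $j-1\notin I$. The seeds are the numbers of the kernel edges, the new components and the pendant edges. The \emph{branch} of a seed $j$ is the path or cycle into which edge $j$ is subdivided as the growth proceeds, and $L_j$ is its length in $G_T$. Each edge number stays in one branch throughout. At any time, a cycle that uses an edge of a branch contains the whole branch, and branches of pendant edges lie on no cycle.

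We give each branch a \emph{generation}. Branches of kernel edges and of new components have generation $0$. Consider a pendant edge attached at a vertex $v$. If $v$ was inserted by subdividing a branch of generation $g$, the new branch has generation $g+1$. Otherwise it has generation $1$; in this case $v$ is a kernel vertex or the vertex of an added loop, since nothing is ever attached to a leaf. In both cases, the new branch has an end on a branch of the preceding generation. For $i\in[T]$, let $g_i$ be the generation of the branch containing edge number $i$, and set
\[
Y=\max\left(2^{g_j/12}L_j: j\text{ a seed}\right).
\]

\begin{lem}\label{lem:det}
For all choices, $\diam(G_T)\le(\diam(K)+36)\,Y$.
\end{lem}

\begin{proof}
A branch of generation $g$ has length at most $2^{-g/12}Y$. Descending through the generations, we see that each vertex is within distance $\sum_{g\ge0}2^{-g/12}Y\le18Y$ of both ends of some branch of generation $0$. A component that does not meet $K$ has only one such branch. In any other component these ends are kernel vertices, and any two of them are within distance $\diam(K)\,Y$.
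\end{proof}

\begin{prop}\label{prop:Y}
We have $\E{Y\mid \bR=R,\bK=K}=O\big((m+1)^{-1/3}A\big)$.
\end{prop}

\begin{proof}
We first show by induction that
\begin{equation}\label{eq:gen}
\E{2^{g_i}}\le i\qquad\text{for all }i\in[T].
\end{equation}
Suppose that $i=t+1$ with $t\in I$, so that $g_i=g_{u_t}$. Lemma~\ref{lem:safe} applies to every edge of positive generation, and therefore
\[
\E{2^{g_i}-1}\le\frac1t\sum_{e=1}^t\E{2^{g_e}-1}\le\frac{t-1}2.
\]
In this case we thus have the stronger bound $\E{2^{g_i}}\le i/2$. Next suppose that $i$ is a pendant edge, attached at the vertex inserted at an earlier step $t\in I$. The value of $t$ is fixed by the record, and $g_i=g_{t+1}+1$, so the stronger bound gives $\E{2^{g_i}}\le t+1\le i$. In the remaining cases either $g_i=0$, or $g_i=1$ and $i\ge2$. This proves \eqref{eq:gen}.

Now fix a seed $j$, and let $j^*=\max(j,m)$ be the time at which it appears. For $t\ge j^*$, let $X_t$ be the maximum of $3$ and the length of its branch in $G_t$. Then $X_{t+1}=X_t+1$ if step $t$ subdivides this branch and its length is already at least three, and $X_{t+1}=X_t$ otherwise. A branch of length at least three has no edge on a cycle of length one or two. So by Lemma~\ref{lem:safe}, given the earlier choices, an increase at a step $t\in I$ has probability at most $X_t/t$.

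The function $\phi(x)=x(x+1)\cdots(x+11)$ satisfies $\phi(x+1)=(1+12/x)\phi(x)$. Hence each step $t\in I$ multiplies $\phi(X_t)$, in conditional expectation, by at most $1+12/t\le(1+1/t)^{12}$. Since $X_{j^*}=3$ and $g_j$ is determined by the choices at steps less than $j^*$, Lemma~\ref{lem:stretch} and \eqref{eq:gen} give
\[
\E{2^{g_j}L_j^{12}}\le\E{2^{g_j}\phi(X_T)}\le j\,\phi(3)\,\frac{A^{12}}{(j^*)^6}.
\]
Summing over the seeds,
\[
\E{Y^{12}}\le\phi(3)A^{12}\sum_{j\ge1}\frac{j}{\max(j,m)^6}=O\left(\frac{A^{12}}{(m+1)^4}\right),
\]
and Jensen's inequality finishes the proof.
\end{proof}

\section{The diameter of the kernel}\label{sec:kernel}

In this section we condition on the record alone, and prove the following.

\begin{prop}\label{prop:kernel}
We have $\E{\diam(\bK)\mid\bR=R}=O(\log^2(m+2))$.
\end{prop}

Our switchings are transpositions of two half-edges. For such a transposition $\tau$, write $\tau G=\{\{\tau a,\tau b\}:\{a,b\}\in G\}$. Two edges are \emph{distant} if they share no vertex and no edge joins an end of one to an end of the other.

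\begin{lem}\label{lem:switch}
Let $G\in\Omega$, let $\{a,b\}$ and $\{c,c'\}$ be distant edges of $K(G)$, and let $\tau$ transpose $b$ and $c$. Then $\tau G$ is simple and has the same record as $G$. Its kernel is $\tau K(G)$, in which these two edges are replaced by $\{a,c\}$ and $\{b,c'\}$.
\end{lem}

\begin{proof}
The configurations $G_{t+1}$ and $\tau G_{t+1}$ have the same degrees, and $\tau$ fixes the two half-edges removed at step $t$. So the reduction rule takes $\tau G_{t+1}$ to $\tau G_t$, with the same entry in the record. This identifies the record and kernel of $\tau G$.

Growth never brings two branches closer together, so the edges of $G$ containing $b$ and $c$ are distant in $G$. If these edges join $x$ to $x'$ and $y$ to $y'$, with $b$ at $x$ and $c$ at $y$, then $\tau$ replaces them by edges joining $y$ to $x'$ and $x$ to $y'$. The four vertices are distinct and neither new pair is adjacent in $G$, so $\tau G$ is simple.
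\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
We may assume $m\ge1$. In this proof, vertices, half-edges, degrees and partners are those of the kernel.

Divide the vertices into \emph{levels} by breadth-first search. Level $0$ consists of the least vertex. Level $r+1$ consists of the neighbours of level $r$ that have no level yet; if there are none, it consists of the least vertex without a level, if one remains. Let $N$ be the number of nonempty levels. Then the kernel has diameter at most $2N$, and the levels of adjacent vertices differ by at most one.

Let $Q_r$ be the set of half-edges at level $r$ whose partners are not at level $r-1$, and let $q_r=|Q_r|$. Let $V_r$ be the number of half-edges at levels $r$ and above. Call level $r$ \emph{slow} if $q_{r+1}<\frac32q_r$, and let $S$ be the number of slow levels. If $r+1<N$ and level $r$ is not slow, then $q_{r+1}\ge1$: either $q_r\ge1$, or level $r+1$ starts a new component. As $q_r\le2m$ for all $r$, a run of consecutive nonempty levels that are not slow has length $O(\log 2m)$. So $N=O((S+1)\log2m)$, and it suffices to prove that $\E{S\mid\bR=R}=O(\log2m)$.

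\smallskip
\noindent\textbf{Step 1: slow levels waste half-edges.}
For a vertex $x$ above level $r$, let $\nu(x)$ be the number of its half-edges with partners in $Q_r$. Call $x$ \emph{crowded} if $\nu(x)>\deg(x)/3$. Since $\deg(x)\ge3$, this forces $\nu(x)\ge2$. Call $a\in Q_r$ \emph{wasted} if its partner is in $Q_r$ or at a crowded vertex, and let $W$ be the number of wasted half-edges. An uncrowded vertex $x$ at level $r+1$ contributes $\deg(x)-\nu(x)\ge2\nu(x)$ to $q_{r+1}$. Hence $q_{r+1}\ge2(q_r-W)$, and so $W>q_r/4$ if level $r$ is slow.

\smallskip
\noindent\textbf{Step 2: the switching.}
Partition the members of $\Omega$ with record $R$ according to the set of kernel edges that meet levels below $r$. This set determines levels $0,\ldots,r$, and hence $Q_r$ and $V_r$. Let $\cA$ be a class for which level $r$ is nonempty. We claim that
\begin{equation}\label{eq:switch}
\E{W\,V_{r+4}\mid\bG\in\cA}\le7q_r^2.
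\end{equation}
Consider a triple $(G,a,c)$ in which $G\in\cA$, the half-edge $a$ is wasted, and $c$ is a half-edge at level at least $r+4$. Let $b$ and $c'$ be the partners of $a$ and $c$. Their levels are at most $r+1$ and at least $r+3$ respectively, so Lemma~\ref{lem:switch} applies. Let $G'=\tau G$.

We check that $G'\in\cA$. It is simple, has record $R$, and its kernel retains every edge meeting a level below $r$. When treating $\connd$ we must also check connectivity, and by \eqref{eq:components} it is enough to do so for the kernel. Remove $\{a,b\}$ and $\{c,c'\}$ from the connected multigraph $K(G)$. Every vertex is still connected to an end of a removed edge. Levels $0,\ldots,r$ still lie in one component. This component contains the vertex of $b$, which is either at level $r$ or crowded, and in the latter case has a second edge to level $r$. The new edges $\{a,c\}$ and $\{b,c'\}$ join the other two ends to this component, so $K(G')$ is connected.

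The map $(G,a,c)\mapsto(G',a,b)$ is injective, since $c$ is the partner of $a$ in $K(G')$ and $G=\tau G'$. Given $G'$, there are at most $q_r$ possibilities for $a$. If $b\notin Q_r$, then its vertex $x$ was crowded in $K(G)$, so in $K(G')$ it still has $\nu(x)-1\ge\nu(x)/2>\deg(x)/6$ half-edges with partners in $Q_r$. The vertices of $K(G')$ with more than a sixth of their half-edges matched into $Q_r$ have total degree at most $6q_r$. So there are at most $7q_r$ possibilities for $b$, and at most $7q_r^2|\cA|$ triples. This is \eqref{eq:switch}.

\smallskip
\noindent\textbf{Step 3: summing over levels.}
Let $\delta_r=(V_r-V_{r+4})/V_r$ for $r<N$, and note that $q_r/V_r\le\delta_r$. If $q_r>0$, then Step~1 gives
\[
\mathbf{1}_{[\text{level $r$ is slow}]}\le\frac{4W}{q_r}\cdot\frac{V_{r+4}}{V_r}+\delta_r,
\]
so by \eqref{eq:switch},
\[
\p{\text{level $r$ is slow}\mid\bG\in\cA}\le\frac{28q_r}{V_r}+\E{\delta_r\mid\bG\in\cA}\le29\,\E{\delta_r\mid\bG\in\cA}.
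\]
A level with $q_r=0$, and in particular an empty level, is never slow. Averaging over $\cA$ and summing over $r$ thus bounds $\E{S\mid\bR=R}$ by $29\,\E{\sum_{r<N}\delta_r\mid\bR=R}$. Finally, each $i\in[2m]$ satisfies $V_{r+4}<i\le V_r$ for at most four values of $r$, so deterministically
\[
\sum_{r<N}\delta_r\le\sum_{r<N}\ \sum_{V_{r+4}<i\le V_r}\frac1i\le4(1+\log2m).\qedhere
\]
\end{proof}

\section{Combining the bounds}\label{sec:combine}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:disco} and~\ref{thm:surplus}]
The bound in Proposition~\ref{prop:Y} depends on $R$ and $K$ only through $m$, which $R$ determines. So Lemma~\ref{lem:det} and Propositions~\ref{prop:Y} and~\ref{prop:kernel} give
\begin{align*}
\E{\diam(\bG)\mid\bR=R}
&=O\left(\frac{\log^2(m+2)}{(m+1)^{1/3}}\left(\sqrt m+\frac n{\sqrt k}\right)\right)\\
&=O\left(m^{1/5}+(m+1)^{-1/4}\frac n{\sqrt k}\right).
\end{align*}
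Since $\bG$ is simple, $m\le T\le n^2$. By Lemma~\ref{lem:stretch}, $m+1\ge T-n+1=s(\dseq)$, and hence $m+1\ge s$. Substituting these bounds and averaging over $R$ proves Theorem~\ref{thm:surplus}. Theorems~\ref{thm:main} and~\ref{thm:disco} follow because $s\ge1$ and $n^{2/5}\le n/\sqrt k$.
\end{proof}

\end{document}
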